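\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\eT}{\langle\epsilon\rangle_T}

\begin{document}

\title{A pathwise bound on the dissipation in shear flow with a noisy wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Jolly and Pakzad bounded the first two moments of the energy dissipation rate of a 3D Navier--Stokes flow sheared by a wall whose velocity is an Ornstein--Uhlenbeck process. We give a short proof of their theorem, with smaller constants. Our background flow is the wall velocity, truncated and then averaged over a time window that shrinks near the wall. It is differentiable in time inside the fluid, so the dissipation can be estimated path by path and no martingale has to be controlled. One estimate yields the mean, every higher moment, and an almost sure bound on the long-time average.
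\end{abstract}

\maketitle

\section{INTRODUCTION}

A wall that drives a turbulent flow never moves at an exactly constant speed, and one would like to know how much its fluctuations can add to the dissipation. We study this question for the Navier--Stokes equations
\begin{equation}\label{NSE}
du+(u\cdot\nabla u-\nu\Delta u+\nabla p)\,dt=0,\qquad \nabla\cdot u=0,
\end{equation}
in $D=(0,L)^2\times(0,h)$. The flow is $L$-periodic in $x_1$ and $x_2$. Writing $y=x_3$ for the height, the conditions at the walls are
\begin{equation}\label{BC}
u|_{y=0}=(X_t,0,0),\qquad u|_{y=h}=0,
\end{equation}
where $X$ is a stationary Ornstein--Uhlenbeck (OU) process with mean $U$.

For a wall of constant speed $U$, Kolmogorov's scaling predicts a dissipation rate of order $U^3/h$ when $\Rey=Uh/\nu$ is large. Upper bounds of this order go back to the variational theory of Howard and Busse \cite{B70,H72}. Doering and Constantin \cite{DC92} derived one from the equations by subtracting a background flow in the manner of Hopf \cite{H41}. See \cite{M94,W97} for extensions and \cite{FAW} for a survey.

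The problem \eqref{NSE}--\eqref{BC} was introduced by Fan, Jolly and Pakzad \cite{FJP}, who bounded the mean and the second moment of the dissipation rate. L\'evy noise was later treated in \cite{FPTT}. Since $X$ is unbounded, the boundary layer must become thinner when the wall is fast, and \cite{FJP} achieves this with a linear profile of thickness $\nu U/(X_t^2+U^2)$. That profile is as rough in time as $X$. The proof therefore passes through It\^o's formula, estimates on the OU generator applied to the profile, and a bound on the quadratic variation of a martingale. The second moment needs a further argument.

In this paper these steps are removed by a different background flow. At height $y$ we truncate $X$ at a level of order $\nu/y$, and average the result over the diffusion time $y^2/\nu$. The truncation controls the nonlinear term, and the averaging produces an ordinary time derivative. What remains of the proof is two applications of Hardy's inequality and one elementary expectation.

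Each ingredient has a history. The idea of a layer that responds to the wall speed is from \cite{FJP}. Pairing a bound $|\Phi|\lesssim\nu/y$ with Hardy's inequality is the classical use of Hopf's extension \cite{H41}, \cite[Chapter II]{T77}. Averaging boundary data on a scale tied to the distance from the boundary is the usual way to build extensions in trace theory \cite{G57}. We treat the viscous cross term as in \cite{DC94}. Our contribution is to combine these so that the stochastic estimate becomes a deterministic one.

\subsection*{Organization of this paper}
Section 2 fixes the setting and defines the background flow, and Section 3 states the results. The pathwise estimate is proved in Section 4. Its mean is computed in Section 5, and the other moments follow in Section 6. Section 7 contains some comments. The Appendix checks that the energy inequality does not depend on the background flow in which it is written.

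\section{Definitions and Notations}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(D)$, and $\bar f(y)$ for the average of $f$ over $x_1,x_2$. The space $V$ consists of the divergence-free, horizontally periodic $H^1$ vector fields that vanish on both walls. Hardy's inequality in the variable $y$ gives
\begin{equation}\label{Hardy}
\|v/y\|\le 2\|\nabla v\|\qquad\text{for }v\in V.
\end{equation}

The wall velocity is the stationary solution of $dX_t=\theta(U-X_t)\,dt+\sigma\,dW_t$, where $\theta,\sigma>0$ and $W$ is a Brownian motion. It is a continuous Gaussian process with mean $U$ and covariance $\frac{\sigma^2}{2\theta}e^{-\theta|t-s|}$ \cite{D42}. In particular its increments are centered Gaussians, with
\begin{equation}\label{incr}
\E|X_t-X_s|^2=\frac{\sigma^2}{\theta}\big(1-e^{-\theta|t-s|}\big)\le\sigma^2\min\{|t-s|,\,1/\theta\}.
\end{equation}

\subsection*{Stochastic background flow}
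A \emph{background flow} is a field $\Phi=(\phi(y,t),0,0)$ such that, almost surely and for each $T$,
\[
\phi\in C([0,T];L^2(0,h))\cap L^2(0,T;H^1(0,h)),\qquad \phi(0,t)=X_t,\qquad \phi(h,t)=0,
\]
and $d\phi=\alpha\,dt+\beta\,dW$ with $\alpha\in L^2(0,T;H^{-1}(0,h))$ and $\beta\in L^2(0,T;L^2(0,h))$. We require $\phi,\alpha,\beta$ to be progressively measurable, except when $\beta=0$, in which case everything is understood path by path. The flow used in \cite{FJP} is an example with $\beta\neq0$.

Ours has $\beta=0$. For $0<y\le h$ put
\[
b(y)=\frac{\nu}{8}\Big(\frac1y-\frac1h\Big),\qquad \tau=\tau(y)=\frac{y^2}{\nu},
\]
and define
\begin{equation}\label{phi}
g(y,t)=\max\big\{-b(y),\,\min\{X_t,\,b(y)\}\big\},\qquad
\phi(y,t)=\frac1\tau\int_t^{t+\tau}g(y,s)\,ds .
\end{equation}
As $y\to0$ we have $b\to\infty$ and $\tau\to0$, so $\phi$ extends continuously to the wall with $\phi(0,t)=X_t$. Also $|\phi|\le b$, which gives $\phi(h,t)=0$ and
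\begin{equation}\label{Hopf}
|\phi(y,t)|\le\frac{\nu}{8y}.
\end{equation}
For $y>0$ the function $\phi$ is locally Lipschitz in $(y,t)$. The required integrability of its derivatives is verified in Lemma \ref{L:mean}.

\subsection*{Martingale solutions}
\begin{definition}\label{D:sol}
A \emph{martingale solution} of \eqref{NSE}--\eqref{BC} is a stochastic basis carrying $W$, $X$ and a progressively measurable $L^2(D)$-valued process $u$, such that for some background flow $\Phi$ the following hold almost surely.
\begin{enumerate}
\item[(i)] The field $v=u-\Phi$ lies in $L^\infty(0,T;L^2(D))\cap L^2(0,T;V)$ for every $T$.
\item[(ii)] For all smooth $\varphi\in V$ and all $t\geq 0$,
\[
(u(t),\varphi)+\int_0^t\big[\nu(\nabla u,\nabla\varphi)+(u\cdot\nabla u,\varphi)\big]\,ds=(u(0),\varphi).
\]
\item[(iii)] For almost every $T>0$, the energy inequality holds:
\begin{equation}\label{EI}
\frac12\|v(T)\|^2+\int_0^T\big[\nu(\nabla u,\nabla v)+(v\cdot\nabla\Phi,v)\big]\,dt+\int_0^T(v,d\Phi)
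\le\frac12\|v(0)\|^2+\frac12\int_0^T\|\beta\|^2\,dt .
\end{equation}
\end{enumerate}
\end{definition}

This is the notion of solution used in \cite{FJP}, as an analogue of the Leray--Hopf solution. There the energy inequality is not listed in the definition. It is introduced formally as \cite[(4.7)]{FJP} and is the starting point of the proof. We list it because we use it too, and we claim nothing about weak solutions that violate it. The moment condition imposed on $u$ in \cite[Definition 2.1]{FJP} will not be needed.

The following routine fact is proved in the Appendix, where \eqref{EI} is also matched with \cite[(4.7)]{FJP}.

\begin{lemma}\label{L:indep}
A martingale solution satisfies (i) and (iii) for every background flow.
\end{lemma}

\subsection*{Energy dissipation rate}
The quantities to be estimated are
\[
\eT=\frac{1}{|D|\,T}\int_0^T\nu\|\nabla u\|^2\,dt\qquad\text{and}\qquad \varepsilon=\limsup_{T\to\infty}\E\eT .
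\]

\section{Statement of the Results}

\begin{thm}\label{T:main}
Let $u$ be a martingale solution of \eqref{NSE}--\eqref{BC}, and set
\[
K=\frac1h\Big(7\,\E|X_0|^3+\frac{\nu^3}{h^3}+32\,\sigma^2\sqrt{\nu/\theta}\Big).
\]
Then $\limsup_{T\to\infty}\eT\le K$ almost surely. If $1\le k<\infty$ and $\E\|u(0)\|^{2k}<\infty$, then also
\begin{equation}\label{moments}
\limsup_{T\to\infty}\E\big[\eT^k\big]\le K^k .
\end{equation}
\end{thm}

The cases $k=1,2$ give the main theorem of \cite{FJP} in the following sharper form.

\begin{cor}\label{C:FJP}
Let $\Rey>1$. If $\E\|u(0)\|^2<\infty$, then
\begin{equation}\label{mean}
\varepsilon\le 8\,\frac{U^3}{h}+\Big(\frac{8}{\Rey}+48\,\frac{U}{h\theta}+4\,\frac{\sigma^2}{hU\theta^2}\Big)\sigma^2 .
\end{equation}
If $\E\|u(0)\|^4<\infty$, then
\begin{equation}\label{second}
\limsup_{T\to\infty}\E\big[\eT^2\big]\le128\,\frac{U^6}{h^2}+\sigma^2P(\sigma),\qquad
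P(\sigma)=2\sigma^2\Big(8+\frac{48U^2}{\nu\theta}+\frac{4\sigma^2}{\nu\theta^2}\Big)^2 .
\end{equation}
\end{cor}

For comparison, the bound on the mean in \cite[Theorem 3.1]{FJP} is
\[
32\,\frac{U^3}{h}+\Big(\frac{12}{\Rey}+56\,\frac{U}{h\theta}+12\,\frac{\sigma^2}{hU\theta^2}+\frac{24}{\Rey^2}\frac{h\theta}{U}+\frac{48}{\Rey^2}\frac{h\sigma^2}{U^3}\Big)\sigma^2,
\]
which exceeds \eqref{mean} term by term. The second moment bound there has the form \eqref{second}, with $24640$ in place of $128$ and another polynomial whose coefficients depend on $U,\nu,\theta$.

\begin{re}\label{R:fourth}
In \cite{FJP} the second moment bound is stated assuming only $\E\|u(0)\|^2<\infty$. The fourth moment is needed there as well, at the point where the energy estimate is squared, and the statement is false without it. To see this, let $\psi(y,t)$ solve $\partial_t\psi=\nu\partial_y^2\psi$ with boundary values $X_t$ and $0$ and initial value $X_0(1-y/h)$. Let $\xi$ be a random variable, measurable at time $0$, with $\E\xi^2<\infty=\E\xi^4$. The parallel flow
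\[
u=\big(\psi,\ \xi e^{-\nu\pi^2t/h^2}\sin(\pi y/h),\ 0\big)
\]
meets all the requirements of \cite{FJP} and satisfies \eqref{EI} with equality. However $\eT\ge\xi^2(1-e^{-2\nu\pi^2T/h^2})/(4T)$, so $\E[\eT^2]=\infty$ for every $T$.
\end{re}

\section{An almost sure bound on the energy dissipation}

In Sections 4--6, $\Phi$ is the background flow \eqref{phi} and $v=u-\Phi$. Define
\[
G_t=\int_0^h\big(\nu|\partial_y\phi|^2+8\tau|\partial_t\phi|^2\big)\,dy
=\frac1{L^2}\Big(\nu\|\nabla\Phi\|^2+\frac8\nu\|y\,\partial_t\Phi\|^2\Big).
\]
This is a fixed functional of the shifted path $(X_{t+s})_{s\ge0}$, so $G$ is a stationary process.

\begin{lemma}\label{L:path}
Almost surely, for all $T>0$,
\begin{equation}\label{path}
\eT\le\frac{\|v(0)\|^2}{|D|\,T}+\frac1{hT}\int_0^TG_t\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{L:mean} below, which concerns $X$ alone, shows that $\int_0^TG_t\,dt<\infty$ almost surely. By Hardy's inequality, $y\,\partial_t\phi\in L^2(0,h)$ implies $\partial_t\phi\in H^{-1}(0,h)$, with a corresponding bound on the norm. Thus $\Phi$ is a background flow with $\beta=0$, and by Lemma \ref{L:indep} we may use it in \eqref{EI}.

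There are three terms to treat. By polarization,
\[
\nu(\nabla u,\nabla v)=\frac\nu2\big(\|\nabla u\|^2+\|\nabla v\|^2-\|\nabla\Phi\|^2\big).
\]
By integration by parts, \eqref{Hopf} and \eqref{Hardy},
\[
|(v\cdot\nabla\Phi,v)|=|(v\cdot\nabla v,\Phi)|\le\frac\nu8\,\|v/y\|\,\|\nabla v\|\le\frac\nu4\|\nabla v\|^2 .
\]
By \eqref{Hardy} and Young's inequality,
\[
|(v,\partial_t\Phi)|\le2\|\nabla v\|\,\|y\,\partial_t\Phi\|\le\frac\nu4\|\nabla v\|^2+\frac4\nu\|y\,\partial_t\Phi\|^2 .
\]
When these are inserted in \eqref{EI}, the multiples of $\|\nabla v\|^2$ cancel and leave
\[
\int_0^T\nu\|\nabla u\|^2\,dt\le\|v(0)\|^2+L^2\int_0^TG_t\,dt .
\]
Both sides are continuous in $T$, so this holds for every $T$. Now divide by $|D|\,T=L^2hT$.
\end{proof}

\section{Estimation of the Mean Value}

\begin{lemma}\label{L:mean}
We have $\E G_0\le hK$.
\end{lemma}

\begin{proof}
Since $\tau'/\tau=2/y$, differentiating \eqref{phi} gives, almost everywhere,
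\[
\partial_t\phi=\frac{g(y,t+\tau)-g(y,t)}{\tau},\qquad
\partial_y\phi=\frac1\tau\int_t^{t+\tau}\Big[\partial_yg(y,s)+\frac2y\big(g(y,t+\tau)-g(y,s)\big)\Big]\,ds .
\]
Truncation does not enlarge increments, so $|g(y,t)-g(y,s)|\le|X_t-X_s|$. Moreover $|\partial_yg(y,s)|=\frac{\nu}{8y^2}\mathbf 1_{\{|X_s|>b(y)\}}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{G}
G_0\le\int_0^h\frac1\tau\int_0^\tau\Big[\frac{\nu^3}{32y^4}\mathbf 1_{\{|X_s|>b(y)\}}+\frac8\tau|X_\tau-X_s|^2+\frac8\tau|X_\tau-X_0|^2\Big]\,ds\,dy .
\end{equation}

Take expectations. In the first term, stationarity lets us replace $X_s$ by $X_0$. The condition $|X_0|>b(y)$ means $y>y_0:=\nu/(8|X_0|+\nu/h)$, and
\[
\int_{y_0}^\infty\frac{\nu^3}{32y^4}\,dy=\frac1{96}\Big(8|X_0|+\frac\nu h\Big)^3\le\frac{81}{96}\Big(8|X_0|^3+\frac{\nu^3}{h^3}\Big)\le7|X_0|^3+\frac{\nu^3}{h^3}
\]
by convexity of the cube. By \eqref{incr}, the other two terms together contribute at most
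\[
16\,\sigma^2\int_0^\infty\min\Big\{1,\frac{\nu}{\theta y^2}\Big\}\,dy=32\,\sigma^2\sqrt{\nu/\theta}.\qedhere
\]
\end{proof}

Since $|g(y,s)|\le|X_s|$, Jensen's inequality gives $\E|\phi(y,0)|^{2k}\le\E|X_0|^{2k}$. Therefore
\begin{equation}\label{v0}
\E\|u(0)\|^{2k}<\infty\quad\Longrightarrow\quad\E\|v(0)\|^{2k}<\infty .
\end{equation}
Taking the expectation of \eqref{path} now yields $\varepsilon\le\E G_0/h\le K$ whenever $\E\|u(0)\|^2<\infty$.

To obtain \eqref{mean}, suppose $\Rey>1$, that is, $\nu/h<U$. Young's inequality gives
\[
\E|X_0|^3\le\frac{U^3}{4}+\frac{3}{4U}\E X_0^4=U^3+\frac94\frac{U\sigma^2}{\theta}+\frac9{16}\frac{\sigma^4}{U\theta^2},
\qquad
32\sqrt{\nu/\theta}\le8\frac\nu U+32\frac U\theta .
\]
Hence
\begin{equation}\label{K}
K\le8\,\frac{U^3}{h}+\frac{\sigma^2}{\Rey}\Big(8+\frac{48U^2}{\nu\theta}+\frac{4\sigma^2}{\nu\theta^2}\Big),
\end{equation}
and this is the right side of \eqref{mean}.

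\section{Estimation of higher moments}

We use the ergodic theorem in the following form \cite[Chapter 10]{K02}. If $G$ is a measurable, stationary and ergodic process with $\E|G_0|^k<\infty$ for some $1\le k<\infty$, then $\frac1T\int_0^TG_t\,dt\to\E G_0$ almost surely and in $L^k(\mathbb P)$.

A stationary Gaussian process whose covariance tends to zero is ergodic \cite[Chapter 14]{CFS}. So $X$ is ergodic, and therefore so is $G$. To see that $G_0$ has moments of all orders, apply Minkowski's inequality to \eqref{G} and use that the increments of $X$ are Gaussian:
\[
\big(\E G_0^k\big)^{1/k}\le\int_0^h\frac{\nu^3}{32y^4}\,\mathbb P\big(|X_0|>b(y)\big)^{1/k}\,dy+C_k\,\sigma^2h<\infty .
\]
The integral converges at $y=0$ because $X_0$ has Gaussian tails.

Consequently the right side of \eqref{path} tends to the constant $\E G_0/h\le K$ almost surely. If $\E\|u(0)\|^{2k}<\infty$, then by \eqref{v0} it converges in $L^k(\mathbb P)$ as well. This proves Theorem \ref{T:main}. Squaring \eqref{K} and using $\Rey>1$ gives \eqref{second}, which completes the proof of Corollary \ref{C:FJP}.\qed

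\section{Conclusion and Commentary}

The constant $K$ has two main parts. The term $\E|X_0|^3/h$ is Kolmogorov's scaling averaged over the law of the wall speed, and it is the only term that survives as $\nu\to0$. The term $\sigma^2\sqrt{\nu/\theta}/h$ has the scaling of the dissipation in a Stokes layer of thickness $\sqrt{\nu/\theta}$.

It is asked in \cite[Section 7]{FJP} whether the dissipation can be bounded when the limit in time is taken before the expectation. The almost sure part of Theorem \ref{T:main} gives $\E[\limsup_{T\to\infty}\eT]\le K$. The case $k=2m$ of \eqref{moments} supplies the bounds on even moments anticipated in \cite[Section 6]{FJP}.

The estimate \eqref{G} makes no use of the Markov or semimartingale structure of $X$. Its expectation is finite for any continuous stationary process with $\E|X_0|^3<\infty$ and $\E|X_t-X_0|^2\le Ct^{\gamma}$ for some $\gamma>1/2$. We have not tried to optimize the numerical constants.

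\section{Appendix}

\subsection*{Proof of Lemma \ref{L:indep}}
Condition (i) is clearly independent of $\Phi$. For (iii) we separate the horizontal mean from the fluctuation, as in \cite{H72}, and show that the mean satisfies an exact energy balance.

Write $|\cdot|_2$ for the norm of $L^2(0,h)$. We need the standard chain rule. Suppose that, almost surely, $w\in L^2(0,T;H^1_0(0,h))$, $w(0)\in L^2(0,h)$, and $dw=f\,dt+\eta\,dW$ with $f\in L^2(0,T;H^{-1})$ and $\eta\in L^2(0,T;L^2)$. Then
\[
d|w|_2^2=2\langle w,dw\rangle+|\eta|_2^2\,dt .
\]
For $\eta=0$ this is a deterministic statement \cite[Chapter III, Lemma 1.2]{T77}, and it applies path by path. For progressively measurable processes it is It\^o's formula for the squared norm \cite{K13}.

Set $m=\overline{u_1}$, $q=\overline{u_1u_3}$ and $\tilde u=u-(m,0,0)$. Since $\overline{u_3^2}\le hL^{-2}\|\nabla u\|^2$ at every height, we have $|q|_2^2\le hL^{-4}\|u\|^2\|\nabla u\|^2$. Hence $q\in L^2(0,T;L^2(0,h))$. Test fields of the form $(\zeta(y),0,0)$ in (ii) give
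\[
\partial_tm=\partial_y(\nu\,\partial_ym-q)\qquad\text{in }L^2(0,T;H^{-1}(0,h)).
\]
For any background flow, the chain rule therefore applies to $w=m-\phi=\overline{v_1}$, and
\begin{equation}\label{meanbal}
\frac12|w(T)|_2^2+\int_0^T\!\!\int_0^h(\nu\,\partial_ym-q)\,\partial_yw\,dy\,dt+\int_0^T\langle w,d\phi\rangle
=\frac12|w(0)|_2^2+\frac12\int_0^T|\beta|_2^2\,dt .
\end{equation}
Now $v=\tilde u+(w,0,0)$ and $\overline{\tilde u_1}=0$. Incompressibility gives $\overline{u_3}=0$. Thus
\begin{align*}
\|v\|^2&=\|\tilde u\|^2+L^2|w|_2^2, &
(\nabla u,\nabla v)&=\|\nabla\tilde u\|^2+L^2\int_0^h\partial_ym\,\partial_yw\,dy,\\
(v,d\Phi)&=L^2\langle w,d\phi\rangle, &
(v\cdot\nabla\Phi,v)&=L^2\int_0^hq\,\partial_y\phi\,dy .
\end{align*}
Subtracting $L^2$ times \eqref{meanbal} shows that \eqref{EI} is equivalent to
\[
\frac12\|\tilde u(T)\|^2+\int_0^T\Big[\nu\|\nabla\tilde u\|^2+L^2\int_0^hq\,\partial_ym\,dy\Big]\,dt\le\frac12\|\tilde u(0)\|^2,
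\]
in which $\Phi$ does not appear.\qed

\subsection*{The energy inequality of \cite{FJP}}
The profile in \cite{FJP} is $F(X_t)$, where $F(z)=z\big(1-y(z^2+U^2)/(\nu U)\big)_+$ and $\Rey>1$. The map $F$ is $C^1$ into $L^2(0,h)$ and $C^2$ into $H^{-1}(0,h)$, its second derivative including a point mass at the edge of the layer. By It\^o's formula it defines a background flow in the sense of Section 2. With $v=u-\Phi$, inequality (4.7) of \cite{FJP} reads
\[
\int_0^T(du,v)+\nu\int_0^T(\nabla u,\nabla v)\,dt\le\int_0^T(u\cdot\nabla u,\Phi)\,dt,
\]
where the first term is understood as
\[
(du,v)=\tfrac12d\|v\|^2-\tfrac12\|\beta\|^2dt+(v,d\Phi).
\]
Since $\overline{u_3}=0$, integration by parts gives $(u\cdot\nabla u,\Phi)=-(v\cdot\nabla\Phi,v)$. So this inequality is \eqref{EI}.

\end{document}
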